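\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Hpn}{H^{\mathrm{perm}}_n}
\newcommand{\Cl}{\mathcal{C}(\lambda)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the generic oscillation of permutation entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The order-$n$ permutation entropy $\Hpn(f)$ of an interval map is the Shannon entropy of the order in which $n$ consecutive iterates of a random point lie on the line. Maga and Szepessy recently proved that a generic continuous Lebesgue measure-preserving map $f:[0,1]\to[0,1]$ satisfies
\[
\liminf_{n\to\infty}\frac{\Hpn(f)}{n}=0,
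\qquad
\limsup_{n\to\infty}\frac{\Hpn(f)}{n\log n}=1.
\]

We give a short, self-contained proof that uses no ergodic theory. The entropy is estimated only for two discontinuous maps, built from $t\mapsto t+1/n$ and $t\mapsto nt$ modulo $1$, and both estimates are simple counts. A single lemma transfers them to open sets of continuous maps: we bridge the jumps by chords, and restore the invariance of the measure by composing the resulting function with its own distribution function.
\end{abstract}

\section{Introduction}

Bandt and Pompe \cite{BP} proposed to quantify the complexity of a time series by the statistics of the relative order of its consecutive values. For a map $f:[0,1]\to[0,1]$ and a uniformly distributed point $x$, this leads to the order-$n$ permutation entropy $\Hpn(f)$, the Shannon entropy of the ordering of $x,f(x),\dots,f^{n-1}(x)$. If $f$ preserves the Lebesgue measure $\lambda$ and has finitely many monotone pieces, then $\Hpn(f)/n$ tends to the Kolmogorov--Sinai entropy, by a theorem of Bandt, Keller and Pompe \cite{BKP}. Gutjahr and Keller \cite{GK} extended this to aperiodic maps with a countable monotonicity partition of finite entropy.

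Typical continuous maps behave very differently. Let $\Cl$ be the space of continuous $\lambda$-preserving self-maps of $[0,1]$ with the uniform metric. A property is \emph{generic} if it holds on a countable intersection of dense open sets. Bobok, \v{C}in\v{c}, Oprocha and Troubetzkoy \cite{BCOT26} showed that zero Kolmogorov--Sinai entropy is generic in $\Cl$, and Maga and Szepessy then obtained the following result.

\begin{theorem}[{\cite[Theorem~1.1]{MS}}]\label{thm:main}
A generic $f\in\Cl$ satisfies
\[
\liminf_{n\to\infty}\frac{\Hpn(f)}{n}=0,
\qquad
\limsup_{n\to\infty}\frac{\Hpn(f)}{n\log n}=1.
\]
\end{theorem}

The proof in \cite{MS} estimates the entropy of explicit continuous perturbations. It starts from the density of piecewise affine maps in $\Cl$ \cite{BT} and a construction of Maga \cite{Maga}, which it modifies in two different ways. The first equality then comes from the Bandt--Keller--Pompe theorem and Rokhlin's entropy formula. The second comes from an analysis of rapid oscillations, buffer zones and cycles of grid cells. Openness relies on the fact that periodic points generically form a null set \cite{BCOT22}.

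The purpose of this paper is to prove Theorem~\ref{thm:main} without any of these ingredients. Beyond basic measure theory, we need only three elementary properties of Shannon entropy.

\begin{remark}
The main simplification is that invariance of $\lambda$ never has to be arranged by adjusting slopes. If a continuous function $u$ has null level sets and distribution function $F$, then $F\circ u$ is automatically continuous and measure-preserving. If $u$ agrees with a measure-preserving map off a small set, then $F\circ u$ is uniformly close to $u$. This lets us do all the counting on discontinuous maps, for which it is easy.
\end{remark}

\begin{remark}
Several ideas are borrowed. The Baire category scheme, the stability of patterns under small perturbations, and the use of maps that permute intervals while acting in the same way on each all appear in \cite{MS}. Lemma~\ref{lem:sort} is a one-dimensional form of Lax's approximation theorem \cite{Lax}, and Lemma~\ref{lem:uniformize} rests on the classical probability integral transform. Deriving generic properties from discontinuous models is a standard method for volume-preserving homeomorphisms \cite{AP}. Counting the itineraries compatible with a pattern is familiar from comparisons of permutation entropy with Kolmogorov--Sinai entropy; see \cite{GK20}.
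\end{remark}

Section~\ref{sec:prelim} contains the definitions and two short lemmas, and Section~\ref{sec:examples} treats the two discontinuous maps. In Section~\ref{sec:generic} we prove Theorem~\ref{thm:main}, and note that the same argument gives sharper bounds in both directions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Shannon entropy}

Logarithms are natural. The entropy of a finite probability vector $p=(p_i)$ is $H(p)=-\sum_i p_i\log p_i$. We use the following facts: $H$ is continuous; $H(p)\le\log N$ if at most $N$ entries are nonzero; and $H(p)\ge\log(1/q)$ if all entries are at most $q$.

\subsection{Permutation entropy for interval maps}

Let $T$ be a Borel self-map of $[0,1]$ or $[0,1)$, and let $n\ge2$. The \emph{$n$-pattern} of $x$ under $T$ is the permutation $(k_1,\dots,k_n)$ of $\{0,\dots,n-1\}$ for which
\[
T^{k_1}(x)<T^{k_2}(x)<\dots<T^{k_n}(x).
\]
If two of these iterates coincide, we say that $x$ has a \emph{tie} and, as in \cite{MS}, give it the extra pattern~$\ast$. We write $\Hpn(T)$ for the entropy of the distribution of the $n$-pattern under $\lambda$. Since $n!+1\le n^n$,
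\begin{equation}\label{eq:trivial}
0\le\Hpn(T)\le n\log n.
\end{equation}

The supremum norm is denoted by $\|\cdot\|$, and $B(f,\delta)$ is the open ball in $\Cl$. The space $\Cl$ is complete, because the identities $\int\varphi\circ f\,d\lambda=\int\varphi\,d\lambda$, for continuous $\varphi$, pass to uniform limits. We put $\omega_f(r)=\max\{|f(x)-f(y)|:|x-y|\le r\}$.

\subsection{Two auxiliary lemmas}

Given $m\ge1$, let $I_i=[i/m,(i+1)/m)$ for $0\le i<m$.

\begin{lemma}[Sorting]\label{lem:sort}
For all $f\in\Cl$ and $m\ge1$ there is a permutation $\sigma$ of $\{0,\dots,m-1\}$ such that $|f(x)-y|\le2\omega_f(1/m)$ whenever $x\in I_i$ and $y\in I_{\sigma(i)}$.
\end{lemma}

\begin{proof}
Put $w=\omega_f(1/m)$ and $a_i=f(i/m)$. Let $\sigma$ rank the numbers $a_i$, so that $\sigma(j)\le\sigma(i)$ implies $a_j\le a_i$. Then $f\le a_i+w$ on the $\sigma(i)+1$ intervals $I_j$ with $\sigma(j)\le\sigma(i)$, and $f\ge a_i-w$ on the $m-\sigma(i)$ intervals $I_j$ with $\sigma(j)\ge\sigma(i)$. As $f$ preserves $\lambda$, this gives
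\[
\frac{\sigma(i)+1}{m}\le a_i+w,
\qquad
\frac{m-\sigma(i)}{m}\le1-(a_i-w).
\]
Thus $I_{\sigma(i)}$ lies in $[a_i-w,a_i+w]$, and so does $f(I_i)$.
\end{proof}

\begin{lemma}[Restoring the measure]\label{lem:uniformize}
Let $u:[0,1]\to[0,1]$ be a continuous function with null level sets. Suppose that $u$ agrees with a $\lambda$-preserving map $T$ outside a set of measure at most $\varepsilon$. Then some $g\in\Cl$ satisfies $\|g-u\|\le\varepsilon$.
\end{lemma}

\begin{proof}
The function $F(y)=\lambda\{u\le y\}$ is continuous and nondecreasing on $[0,1]$, with $F(0)=0$ and $F(1)=1$. Let $g=F\circ u$. If $s\in[0,1]$ and $y\in[0,1]$ is the largest solution of $F(y)=s$, then $\lambda\{g\le s\}=\lambda\{u\le y\}=s$. Hence $g\in\Cl$. Finally, for every $y\in[0,1]$,
\[
|F(y)-y|=\bigl|\lambda\{u\le y\}-\lambda\{T\le y\}\bigr|\le\varepsilon.\qedhere
\]
\end{proof}

\section{Explicit examples}\label{sec:examples}

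Fix $m\ge1$, $n\ge2$ and a permutation $\sigma$ of $\{0,\dots,m-1\}$. Write points of $[0,1)$ as $x=(i+t)/m$ with $0\le i<m$ an integer and $t\in[0,1)$. With $\{\cdot\}$ denoting the fractional part, define
\[
R\Bigl(\frac{i+t}{m}\Bigr)=\frac{\sigma(i)+\{t+1/n\}}{m},
\qquad
E\Bigl(\frac{i+t}{m}\Bigr)=\frac{\sigma(i)+\{nt\}}{m}.
\]
Both maps send $I_i$ onto $I_{\sigma(i)}$. They preserve $\lambda$, because $t\mapsto\{t+1/n\}$ and $t\mapsto\{nt\}$ do. Both are affine with positive slope on each of the $mn$ \emph{small intervals} $[j/(mn),(j+1)/(mn))$.

\subsection{A map with low entropy}

\begin{proposition}\label{prop:low}
Under $R$ no point has a tie, and $\Hpn(R)\le\log(mn)$.
\end{proposition}

\begin{proof}
The numbers $\{t+k/n\}$, $0\le k<n$, lie in different intervals of the form $[l/n,(l+1)/n)$. Hence $x,R(x),\dots,R^{n-1}(x)$ lie in different small intervals. Since $R$ permutes the small intervals, the pattern depends only on the small interval containing $x$. So at most $mn$ patterns occur.
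\end{proof}

\subsection{A map with high entropy}

\begin{proposition}\label{prop:high}
Under $E$ almost no point has a tie, and $\Hpn(E)\ge n\log n-(m+1)n$.
\end{proposition}

\begin{proof}
A tie gives $\{n^kt\}=\{n^lt\}$ for some $k\ne l$, which forces $t$ to be rational.

The \emph{itinerary} of $x$ is the sequence $(J_0,\dots,J_{n-1})$ of small intervals with $E^k(x)\in J_k$. As $E$ has slope $n$ on each small interval $J$, we have $\lambda(J\cap E^{-1}(A))\le\lambda(A)/n$ for every Borel set $A$. Applying this $n-1$ times shows that the points with a given itinerary have measure at most $n^{-(n-1)}/(mn)\le n^{-n}$.

If $x$ has the pattern $(k_1,\dots,k_n)$, then the sequence $J_{k_1},\dots,J_{k_n}$ is nondecreasing in the left-to-right order. There are $\binom{mn+n-1}{n}\le2^{(m+1)n}$ nondecreasing sequences of $n$ small intervals, so a given pattern allows at most this many itineraries. Every pattern therefore has probability at most $2^{(m+1)n}n^{-n}$, and the bound follows since $\log2<1$.
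\end{proof}

\section{Generic behavior of permutation entropy}\label{sec:generic}

The next lemma carries each of these estimates over to a whole ball of continuous maps. It thus settles density and openness together.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $T:[0,1)\to[0,1)$ preserve $\lambda$ and be affine with positive slope on each interval $[j/M,(j+1)/M)$, $0\le j<M$. Suppose that $x,T(x),\dots,T^{n-1}(x)$ are distinct for almost every $x$. If $f\in\Cl$ and $\|T-f\|<\delta$, then $B(f,\delta)$ contains an open ball all of whose elements $h$ satisfy
\[
|\Hpn(h)-\Hpn(T)|<1.
\]
\end{lemma}

\begin{proof}
Set $T(1)=f(1)$. For $k>M$, let $u_k$ be the continuous piecewise affine function obtained by replacing the graph of $T$ with its chord over each interval $[j/M-1/k,\,j/M]$, $1\le j\le M$. Each value on a chord lies between the values of $T$ at its ends, so
\[
\|u_k-f\|\le\|T-f\|+\omega_f(1/k).
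\]
As $T$ is injective on each piece, the $j$th chord is horizontal for at most one $k$. Thus for large $k$ the level sets of $u_k$ are finite, and Lemma~\ref{lem:uniformize} provides $g_k\in\Cl$ with $\|g_k-u_k\|\le M/k$. Put $B_k=B(g_k,1/k)$. Then
\begin{equation}\label{eq:ball}
\|h-u_k\|\le(M+1)/k\qquad\text{for all }h\in B_k,
\end{equation}
and in particular $B_k\subset B(f,\delta)$ for large $k$. It now suffices to show that $\Hpn(h_k)\to\Hpn(T)$ for every choice of $h_k\in B_k$, since then all but finitely many $B_k$ have the required property.

Let $D=\{0,1/M,\dots,1\}$. Each $y\notin D$ has a neighborhood on which $T$ is continuous and equals $u_k$ for all large $k$. By \eqref{eq:ball}, therefore, $y_k\to y\notin D$ implies $h_k(y_k)\to T(y)$. For almost every $x$, the points $x,T(x),\dots,T^{n-1}(x)$ are distinct and, because $T$ preserves $\lambda$, lie outside $D$. For such $x$, induction on $l$ gives $h_k^l(x)\to T^l(x)$ for $0\le l<n$. Hence $x$ has the same $n$-pattern under $h_k$ as under $T$ once $k$ is large. By dominated convergence the pattern distributions converge, and so do their entropies.
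\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $N\ge2$, let $X_N$ and $Y_N$ be the interiors in $\Cl$ of the sets
\[
\bigcup_{n\ge N}\Bigl\{h:\Hpn(h)<\frac nN\Bigr\}
\qquad\text{and}\qquad
\bigcup_{n\ge N}\Bigl\{h:\Hpn(h)>\Bigl(1-\frac1N\Bigr)n\log n\Bigr\},
\]
respectively. By \eqref{eq:trivial}, both equalities of the theorem hold on $\bigcap_N(X_N\cap Y_N)$. It remains to show that $X_N$ and $Y_N$ meet every ball $B(f,\delta)$.

Choose $m$ with $2\omega_f(1/m)<\delta$, and take $\sigma$ from Lemma~\ref{lem:sort}. For every $n\ge2$, the maps $R$ and $E$ of Section~\ref{sec:examples} then satisfy $\|R-f\|<\delta$ and $\|E-f\|<\delta$. By Propositions~\ref{prop:low} and~\ref{prop:high}, and Lemma~\ref{lem:transfer} with $M=mn$, the ball $B(f,\delta)$ contains two open balls on which, respectively,
\begin{equation}\label{eq:bounds}
\Hpn<\log(mn)+1
\qquad\text{and}\qquad
\Hpn>n\log n-(m+1)n-1.
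\end{equation}
Here $m$ does not depend on $n$. So for large $n$ the first ball lies in $X_N$ and the second in $Y_N$.
\end{proof}

\begin{remark}\label{rem:sharper}
The argument yields more. Fix any sequence $c_n\to\infty$. Then for a generic $f\in\Cl$, each of the inequalities
\[
\Hpn(f)<c_n,
\qquad
\Hpn(f)>n\log n-nc_n
\]
holds for infinitely many $n$. The second follows from \eqref{eq:bounds} exactly as above. For the first, replace $\{t+1/n\}$ by $\{t+1/L\}$, with an integer $L\ge n$, in the definition of $R$. The new map $R_L$ has no ties, and Lemma~\ref{lem:transfer} applies to it with $M=mL$. When $t<1-n/L$, the $t$-coordinates of the first $n$ iterates increase, so the pattern is determined by $i$ alone, independently of $L$. As $L\to\infty$, the pattern distribution therefore tends to one supported on at most $m$ patterns. Hence $\Hpn(R_L)<\log m+1$ for large $L$, and the first bound in \eqref{eq:bounds} improves to $\Hpn<\log m+2$, which is less than $c_n$ for large $n$.
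\end{remark}

\section*{Declaration of AI usage}

This paper, including its proofs, was written by an AI system.

\end{document}
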